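\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\tI}{\widetilde I}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}

\title[The diameter of modular flip graphs]{The diameter of modular flip graphs \\ and a gap for unlabelled holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flip graphs of marked surfaces, taken modulo the mapping class group, extend the graphs of the associahedra of types~$A$ and~$D$ beyond finite type. This paper concerns the growth of their diameter with the number~$n$ of boundary points. We prove that the diameter is~$3n+O(1)$ as soon as the surface carries two topological features that no mapping class can exchange. For one growing boundary and labelled marked points, this covers all orientable surfaces except six planar ones and the one-holed surfaces with at most one puncture. In contrast, we show that a disk with any number of unlabelled holes has diameter at most~$(3-\frac{1}{256})\,n+O(1)$. This disproves the conjecture of H.~Parlier and L.~Pournin that its growth rate tends to~$3$ with the number of holes.

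\smallskip
\noindent
{\sc keywords.}
Flip graph -- graph diameter -- marked surface -- associahedron -- cluster algebra.
\end{abstract}

\maketitle

\section{Introduction}

The triangulations of a polygon and the flips between them form the graph of the associahedron. D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT} proved that its diameter is~$2n-4$ in large dimension~$n$, and L.~Pournin~\cite{Pou14} extended this to all~$n>9$. The question was then answered for the other infinite families of generalized associahedra. The diameter is~$2n-2$ in type~$D$ by C.~Ceballos and V.~Pilaud~\cite{CP}, and is asymptotic to~$5n/2$ in type~$B/C$ by L.~Pournin~\cite{Pou17}.

Types~$A$ and~$D$ are the disk and the once-punctured disk in the theory of cluster algebras from surfaces of S.~Fomin, M.~Shapiro and D.~Thurston~\cite{FST}. For other surfaces the flip graph is infinite, but its quotient by the mapping class group is finite. H.~Parlier and L.~Pournin~\cite{PP17,PP18} initiated the study of the diameter of this \defn{modular flip graph} when the topology is fixed and the number~$n$ of points on one boundary component grows. They showed that its \defn{growth rate}, the limit of the diameter divided by~$n$, lies between~$5/2$ and~$4$ outside types~$A$ and~$D$. They computed it for a disk with one hole, where it is~$5/2$, and with two labelled holes, where it is~$3$. (Each of these holes carries one marked point.) The non-orientable case is treated in~\cite{PPP}. For a disk with~$k$ unlabelled holes, they bounded the rate by~$3-\frac{1}{2k}$ and conjectured that it tends to~$3$ with~$k$. They also conjectured that only finitely many surfaces share a given rate~\cite[Conjectures~6.3 and~6.4]{PP17}.

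In this paper, we show that both conjectures fail, and that what matters is whether the pieces of the topology can be told apart. Theorem~\ref{thm:diameter} states that the diameter is~$3n+O(1)$ whenever the surface has two disjoint \defn{features}, such as a handle and a hole, two labelled holes, or a handle and a pair of punctures. Several boundary components may grow at once. The main step is the lower bound. It uses a potential function which is chosen after looking at one triangulation in the middle of the path. The matching upper bound is a short count, valid for all surfaces.

On the other hand, Theorem~\ref{thm:gap} states that the rate of a disk with~$k$ unlabelled holes is at most~$3-\frac{1}{256}$, whatever the value of~$k$. Thus labelling two holes has more effect than adding any number of unlabelled ones. We do not determine the exact rate for unlabelled holes. Table~\ref{table:rates} gathers the results, and Section~\ref{sec:further} lists the cases that remain open.

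\begin{table}[h]
\centerline{
\begin{tabular}{|l|c|c|}
\hline
surface & previously known & this paper \\
\hline
disk, once-punctured disk & $2$ & \\
disk with one hole & $5/2$ & \\
disk with two labelled holes & $3$ & \\
any surface with two disjoint features & between $5/2$ and $4$ & $3$ \\
disk with $k$ unlabelled holes & between $5/2$ and $3-\frac{1}{2k}$ & at most $3-\frac{1}{256}$ \\
\hline
\end{tabular}}
\medskip
\caption{Growth rates of the diameters of modular flip graphs.}
\label{table:rates}
\end{table}

Several ingredients come from earlier work. Contracting boundary edges, cutting ears and using zigzags as extremal examples are ideas from~\cite{Pou14,PP17}. The count of alternations in our potential is inspired by R.~Wilber's bound for binary search trees~\cite{Wil} and by P.~Dehornoy's bound for the associahedron~\cite{Deh}. Exchanging whole fans in an acyclic order, after sorting them into a few types, follows the conflict graphs of~\cite{BKUV,Dor}.

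\section{Block model for triangulations of surfaces}
\label{sec:model}

Let~$\Sigma$ be a compact connected oriented surface with finitely many interior marked points, called \defn{punctures}. We exclude the unpunctured disk. One or several boundary components are \defn{privileged}. The others are \defn{holes}, and each carries a fixed nonempty set of marked points. We obtain~$\Sigma_n$ by placing~$n$ marked points on the privileged components, at least one on each. The remaining marked points are partitioned into classes, and they are \defn{labelled} if all classes are singletons. Let~$\Gamma$ be the group of orientation-preserving mapping classes which fix the~$n$ privileged points and preserve each class.

Triangulations are ideal triangulations in the sense of~\cite{FST}. We denote by~$d$ the flip distance modulo~$\Gamma$ and by~$\delta(\Sigma_n)$ the resulting diameter. The word \defn{bounded} and the symbol~$O(1)$ refer to constants depending only on~$\Sigma$.

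\begin{lemma}
\label{lem:bounded}
Two triangulations sharing all but a bounded number of triangles are at bounded distance.
\end{lemma}

\begin{proof}
The other triangles fill a marked surface taken from a finite list. Its flip graph is connected~\cite{Hat}, and has finitely many orbits under the homeomorphisms fixing its boundary and marked points. These homeomorphisms extend by the identity to elements of~$\Gamma$.
\end{proof}

We partition the privileged points into a bounded number of intervals of consecutive points, called \defn{blocks}. Every other marked point is a block by itself. The points of a block are ordered along the boundary. In the universal cover of the surface minus its punctures, each block lifts to disjoint intervals, and each triangle lifts to triangles with three distinct vertices. For a partition~$\cP$ and a triangulation~$T$, we use the following vocabulary.

\begin{enumerate}[(i)]
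\item A triangle is \defn{short}, a \defn{tile}, or a \defn{core} triangle according to whether a lift of it meets one, two, or three lifted blocks. The side of a tile inside a lifted block is its \defn{base}, and the opposite vertex is its \defn{apex}. The middle vertex of a short triangle is \defn{covered}.

\item The bases lying in a block form a path from its first point to its last point, and the short triangles fill the space between this path and the boundary. Hence each point which is not first in its block is either the middle vertex of exactly one short triangle, or the last endpoint of the base of exactly one tile. We call this \defn{the triangle} of the point.

\item Contracting a boundary edge flattens the triangle incident to it and gives a triangulation with one point fewer. Contracting all edges inside blocks flattens exactly the short triangles and the tiles. The result is the \defn{collapsed triangulation}~$\overline T$, whose triangles are the core triangles.

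\item The tiles flattened onto a given edge of~$\overline T$ form a \defn{strip}. Their bases span two intervals, the \defn{sides} of the strip, which may be single points and share no boundary edge. The numbers of core triangles and of strips are bounded.

\item The partition is \defn{proper} for~$T$ if no tile has its apex in the block of its base. Let~$\cP[T]$ be the refinement of~$\cP$ in which all endpoints of all sides become singleton blocks. Each of its other blocks lies in the interior of one side. Therefore~$\cP[T]$ and all its refinements are proper for~$T$.

\item Three distinct lifted blocks \defn{span a triangle} if some triangulation has a lifted triangle with one vertex in each.
\end{enumerate}

There are five kinds of flips, according to the distribution of the vertices of the lifted quadrilateral among lifted blocks. Only the first kind changes~$\overline T$.

\begin{enumerate}[(F1)]
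\item $1+1+1+1$. An arc of~$\overline T$ with an empty strip is flipped, and no tile changes.
\item $2+1+1$. A tile keeps its base, in a lifted block~$K$, and its apex moves from~$Z$ to~$Z'$, where~$KZZ'$ is a core triangle. The tile passes from the end of the strip of~$KZ$ to the end of the strip of~$KZ'$.
\item $2+2$. Two consecutive tiles of a strip, based on opposite sides, are exchanged.
\item $3+1$. Two consecutive tiles of a strip, based on the same side, merge and their common point becomes covered; or conversely.
\item $4$. The tiles and the set of covered points do not change.
\end{enumerate}

\section{Diameter}
\label{sec:diameter}

A \defn{feature} of~$\Sigma$ is one of the following: its genus, if positive; a nonempty $\Gamma$-invariant set of holes; a $\Gamma$-invariant set of at least two punctures. For example, a surface of genus~$g$ with~$h$ labelled holes and~$p$ labelled punctures has two disjoint features if and only if~$\min(g,1)+h+\lfloor p/2\rfloor\ge2$.

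\begin{theorem}
\label{thm:diameter}
If~$\Sigma$ has two disjoint features, then~$\delta(\Sigma_n)=3n+O(1)$.
\end{theorem}

We first construct short paths, in a form that is used again in Section~\ref{sec:gap}. We then introduce the potential and apply it to two zigzags.

\subsection{Cutting ears}

The \defn{degree} of a point is the number of ends of arcs at this point. A boundary point of degree~$0$ is cut off by an \defn{ear}.

\begin{lemma}
\label{lem:ear}
Let~$uv$ be a boundary edge with~$u\ne v$. At most~$\deg(v)$ flips create an ear at~$v$, and outside this ear the resulting triangulation is the one obtained by contracting~$uv$.
\end{lemma}

\begin{proof}
Let~$w$ be the third vertex of the triangle on~$uv$. Put~$\varepsilon=1$ if~$w=v$ and~$\varepsilon=0$ otherwise. If~$\deg(v)>0$, then~$\deg(v)-\varepsilon>0$ and the side~$vw$ is an arc. It can be flipped, since the triangle is not self-folded. The flip removes~$1+\varepsilon$ ends at~$v$ and creates~$\varepsilon'$ of them, where~$\varepsilon'$ is the new value of~$\varepsilon$. So~$\deg(v)-\varepsilon$ drops by one. The flipped quadrilateral has~$uv$ as a side, so the contracted triangulation is unchanged.
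\end{proof}

Fix a partition proper for~$T$ and a linear order on its blocks. A tile is \defn{late} if the block of its apex precedes the block of its base. Let~$D$ be a set of points whose triangles are late tiles. The points of~$D$ and the first points of the blocks are \defn{kept}. Let~$T^D$ be the triangulation obtained by sliding every other point back to the preceding kept point.

\begin{proposition}
\label{prop:ears}
If~$T$ has~$t$ late tiles, then at most~$n+t-|D|+O(1)$ flips transform~$T$ into the union of~$T^D$ with, for any two consecutive kept points, the fan from the first one of the polygon between them.
\end{proposition}

\begin{proof}
Treat the blocks in the given order. In each block, remove the points that are not kept from first to last with Lemma~\ref{lem:ear}, sliding each onto the preceding kept point. The ears form the required fans.

Removing~$v$ costs at most the number of corners at~$v$ minus one. Since no point has been slid onto~$v$, these are corners of triangles of~$T$ that are not yet flattened. Core triangles contribute~$O(1)$ corners. Any other triangle is the triangle of a point~$x$, and we count its three corners separately.
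\begin{itemize}
\item The corners at the points~$x$ themselves cancel the terms~$-1$.
\item There are at most~$n$ corners at first vertices of bases or of short triangles. Those at points of~$D$ cost nothing, and every point of~$D$ which is not last in its block is the first vertex of a base. This leaves~$n-|D|+O(1)$ corners.
\item A short triangle is flattened when its middle vertex is removed, so before its last vertex is. If a tile is not late, then~$x\notin D$ and its base is contracted before the block of its apex is treated. So at most~$t$ of the third corners are counted. \qedhere
\end{itemize}
\end{proof}

The fans do not depend on the triangulation or on the order of the blocks. Take a partition proper for two triangulations~$T$ and~$T'$, an order for each, with~$t$ and~$t'$ late tiles, and a set~$D$ allowed for both. Then
\begin{equation}
\label{eq:ears}
d(T,T')\le 2n+t+t'-2|D|+d(T^D,T'^D)+O(1).
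\end{equation}
For~$D=\varnothing$, the last distance is bounded by Lemma~\ref{lem:bounded}. Reversing an order exchanges the late tiles with the others, so we can arrange~$t,t'\le n/2$. Hence
\begin{equation}
\label{eq:upper}
\delta(\Sigma_n)\le 3n+O(1).
\end{equation}

\subsection{A potential}

A \defn{pair} consists of two distinct blocks~$I,J$ with lifts~$\tI,\tJ$ that are joined by the lift of an arc of the collapsed surface (and not of a boundary edge).

\begin{definition}
\defn{Admissible weights} for the pair are two functions~$\omega_I,\omega_J$ from lifted blocks to~$\{0,1,2\}$ such that
\begin{enumerate}[\rm({A}1)]
\item $\omega_I(\tJ)=\omega_J(\tI)=0$;
\item $|\omega_I(Z)-\omega_I(Z')|\le1$ if~$\tI,Z,Z'$ span a triangle, and similarly for~$J$;
\item $\omega_I(Z)+\omega_J(Z)\le1$ if~$\tI,\tJ,Z$ span a triangle.
\end{enumerate}
\end{definition}

Let~$V$ be a triangulation. A covered point of~$I$ has \defn{weight}~$1$. A point of~$I$ whose triangle is a tile has weight~$\omega_I(Z)$, where~$Z$ contains the apex of the lift based in~$\tI$. Points of~$J$ are weighted in the same way.

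Read the tiles of the strip of~$\tI\tJ$ as a word in the letters~$I$ and~$J$, according to their bases. Let~$a$ be the number of \defn{alternations}, that is, of consecutive distinct letters. If the word is nonempty, each of its two ends is adjacent to a core triangle~$\tI\tJ Z$. The \defn{end term} there is~$\omega_I(Z)$ if the word ends with~$I$ and~$\omega_J(Z)$ if it ends with~$J$. The end terms~$e^-,e^+$ are~$0$ or~$1$ by~(A3). If the word is empty, put~$a=e^-=e^+=0$. The \defn{potential} of the pair is
\[
\Phi(V)=\sum_{v\in I\cup J}\operatorname{weight}(v)+\frac{e^-+e^+-a}{2},
\]
where the sum omits the first points of~$I$ and~$J$.

\begin{proposition}
\label{prop:potential}
Consider pairs with admissible weights, no two of which share a block. Under any flip, the absolute variations of their potentials sum to at most~$1$.
\end{proposition}

\begin{proof}
A flip~(F1) changes only end terms. It changes at most one for each side of the quadrilateral that is a lift of the arc of a pair. Two such sides cannot be adjacent, since a lifted block belongs to only one such lift. So at most two end terms change, each contributing at most~$1/2$.

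A flip~(F2) affects only the pair containing the block of the base, say~$I$. If neither~$Z$ nor~$Z'$ is~$\tJ$, then~(A2) applies. Otherwise, reversing the flip if necessary, a tile leaves an end of the word, say that of~$e^+$. Put~$x=\omega_I(Z')$ and~$y=\omega_J(Z')$, so that~$x+y\le1$. One weight passes from~$0$ to~$x$, and~$e^+=x$ before the flip.
\begin{itemize}
\item If the word becomes empty, the variation is~$x-(x+e^-)/2\in[-\frac12,\frac12]$.
\item If it now ends with~$I$, the variation is~$x$.
\item If it now ends with~$J$, then~$a$ drops by one and~$e^+$ becomes~$y$. The variation is~$(x+y+1)/2\le1$.
\end{itemize}

A flip~(F3) changes no weight and swaps two distinct consecutive letters in at most one word. On each side of these two letters, only one alternation or one end term can change.

A flip~(F4) changes one weight to or from~$1$, and at most removes or repeats a letter next to an equal one. This preserves~$a$ and the end terms. A flip~(F5) changes nothing.
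\end{proof}

\subsection{Two zigzags}
\label{subsec:zigzags}

Let~$X$ and~$Y$ be disjoint features. On each privileged component~$B$, name the points~$u_1,\dots,u_m,w_m,\dots,w_1$ in cyclic order, leaving out one point between~$w_1$ and~$u_1$ if their number is odd. We call the~$u_i$ \defn{upper} and the~$w_i$ \defn{lower}. We ignore components with~$m<2$, which affects only the term~$O(1)$. The \defn{left} side of a separating arc from an upper to a lower point is the side containing the part of~$B$ between~$w_1$ and~$u_1$.

View~$\Sigma$ as a chain. It starts with a subsurface containing~$X$, continues with one pair of pants for each privileged component, and ends with a subsurface containing~$Y$. Here a subsurface contains the genus if it carries all of it. In the pair of pants of~$B$, take the arc~$\alpha$ that separates the two other boundary curves, with~$X$ on its left and~$Y$ on its right. Let~$T$ be a triangulation containing, for each~$B$, the zigzag of arcs~$u_1w_1,u_2w_1,u_2w_2,\dots,u_mw_m$ parallel to~$\alpha$. Define~$T'$ in the same way from arcs~$\alpha'$ with~$Y$ on the left and~$X$ on the right. Every image of~$T'$ under~$\Gamma$ has the same description. It therefore suffices to bound the length of any sequence of flips from~$T$ to~$T'$.

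Fix~$B$. An \defn{$\alpha$-arc} is an arc obtained from~$\alpha$ by sliding its endpoints among the upper and among the lower points, and similarly for~$\alpha'$. Let~$\lambda$ be the closed curve~$\alpha^{-1}\alpha'$, closed up along the upper and lower intervals.

\begin{lemma}
\label{lem:charges}
The curve~$\lambda$ is not freely homotopic to a simple or trivial closed curve, even after filling in one puncture.
\end{lemma}

\begin{proof}
Let~$\widehat\Sigma$ be obtained by filling in all punctures and capping all boundary components except~$B$. Its fundamental group~$F$ is free. To each closed curve~$\gamma$ of~$\Sigma$ that is null-homologous in~$\widehat\Sigma$, we assign a \defn{charge} for each feature.

For a set of holes or punctures, the charge is the sum of the winding numbers of~$\gamma$ around its elements, omitting the filled puncture. At least one element remains. For the genus, write~$\gamma=\prod[x_i,y_i]$ in~$F$ and take the sum of the algebraic intersection numbers~$x_i\cdot y_i$. This is well defined because~$[F,F]/[F,[F,F]]\cong\Lambda^2H_1(\widehat\Sigma)$.

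Charges are additive and invariant under free homotopy. With suitable sign conventions, the oriented boundary of a subsurface~$R\subset\widehat\Sigma$ avoiding~$B$ has as charges the numbers of elements lying in~$R$, and the genus of~$R$. A null-homologous simple curve bounds such a subsurface, so it cannot have two charges of opposite signs. Now close up~$\alpha$ and~$\alpha'$ along the left part of~$B$. They bound their left sides, and the charges of~$\lambda$ are the differences of those of these two sides. Thus the charges of~$\lambda$ for~$X$ and for~$Y$ are nonzero and have opposite signs.
\end{proof}

In particular, every $\alpha$-arc crosses every $\alpha'$-arc. Let~$U_B$ be the first triangulation of the sequence that contains no $\alpha$-arc of~$B$. It contains at most one $\alpha'$-arc of~$B$.

We now choose two partitions adapted to the sequence. Both are \defn{symmetric}, meaning that the upper and lower blocks come in couples~$\{u_i,\dots,u_j\}$,~$\{w_i,\dots,w_j\}$. Start from the partition~$\cP_0$ into upper intervals, lower intervals and singletons. Let~$\cP$ be the coarsest symmetric refinement of all the~$\cP_0[U_B]$, and let~$\cW$ be the coarsest symmetric refinement of all the~$\cP[U_B]$. Both have a bounded number of blocks. Those of~$\cW$ are called \defn{windows}, and the potentials below are taken with respect to~$\cW$.

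Fix a couple of windows~$I,J$ on~$B$, contained in blocks~$P,Q$ of~$\cP$. Choose lifts~$\tI\subset\tP$ and~$\tJ\subset\tQ$ joined by a lifted $\alpha$-arc. Let~$\tau$ be the deck transformation such that~$\tI$ and~$\tau\tJ$ are joined by a lifted $\alpha'$-arc. Its conjugacy class is that of~$\lambda$.

\begin{lemma}
\label{lem:weights}
There are admissible weights for the pairs~$(\tI,\tJ)$ and~$(\tI,\tau\tJ)$ such that, in~$U_B$, the two weights of each point of~$I\cup J$ other than the first ones sum to~$2$.
\end{lemma}

\begin{proof}
By the choice of~$\cW$, all $\cP$-tiles of~$U_B$ based in~$\tI$ have their apex in one lifted block~$C$ of~$\cP$. Likewise, those based in~$\tJ$ have their apex in one lifted block~$E$. If there is no such tile, we omit the corresponding block and all conditions on it. Since~$U_B$ has no $\alpha$-arc and at most one $\alpha'$-arc, we have~$C\notin\{\tQ,\tau\tQ\}$ and~$\tP\notin\{E,\tau E\}$.

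Define weights \defn{of kind~$(x,y)$} for~$(\tI,\tJ)$ as follows. A lifted window has~$\omega_I=x$ if it lies in~$C$. It has~$\omega_I=1$ if it lies in~$\tP$, or if~$x=2$ and it lies in a lifted block spanning a triangle with~$\tP$ and~$C$. Otherwise it has~$\omega_I=0$. Define~$\omega_J$ likewise from~$\tQ$,~$E$ and~$y$. Condition~(A2) holds by construction. For a window lying in~$\tP$ or~$\tQ$, condition~(A3) follows from~(A1). Inspecting the other windows shows that
\begin{itemize}
\item the kinds~$(1,0)$ and~$(0,1)$ are always admissible;
\item the kind~$(1,1)$ is admissible unless~$C=E$ and~$\tP,\tQ,C$ span a triangle;
\item the kind~$(1,2)$ is admissible if~$C\ne E$, no triangle meets both~$C$ and~$E$, and~$\tP,\tQ,E$ do not span a triangle; the same holds for~$(2,1)$ with~$\tP,\tQ,C$.
\end{itemize}
The same definitions apply to~$(\tI,\tau\tJ)$, with~$\tau\tQ$ and~$\tau E$ in place of~$\tQ$ and~$E$. A point which is covered, or whose apex lies in its own lifted block of~$\cP$, has weight~$1$ for both pairs. So it suffices to find two admissible kinds with sum~$(2,2)$.

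If~$(1,1)$ is admissible for both pairs, we are done. Otherwise, by symmetry, we may assume that~$C=E$ and that~$\tP,\tQ,E$ span a triangle~$\Delta$. We show that~$(1,2)$ or~$(2,1)$ is admissible for the second pair, and then use~$(1,0)$ or~$(0,1)$ for the first. We work in the surface collapsed along~$\cP$, where~$E$ projects to a point~$z$.

First, $E\ne\tau E$ and no triangle meets both~$E$ and~$\tau E$. Indeed, a side joining them would project to a simple loop at~$z$, freely homotopic to~$\lambda$ once~$z$ is filled in if it is a puncture. The equality~$E=\tau E$ would make~$\lambda$ trivial there. Both contradict Lemma~\ref{lem:charges}.

Second, the triples~$\tP,\tau\tQ,E$ and~$\tP,\tau\tQ,\tau E$ do not both span a triangle. Suppose they do. Then~$\alpha'$ does not cross the projections of~$\tP E$ and of~$\tQ E$, which are the two sides of~$\Delta$ other than~$\alpha$. It can thus cross~$\alpha$ only by ending at the opposite corner~$z$ of~$\Delta$. But~$\cP$ is proper for~$U_B$, so~$C$ is not a lift of~$P$ and~$E$ is not a lift of~$Q$. Hence~$z$ is not an endpoint of~$\alpha'$. So~$\alpha$ and~$\alpha'$ do not cross, which again contradicts Lemma~\ref{lem:charges}.
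\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
The upper bound is~\eqref{eq:upper}. For the lower bound, consider a couple of windows on~$B$ with~$\ell+1$ points each. Let~$\Phi$ and~$\Phi'$ be the two potentials given by Lemma~\ref{lem:weights}. In~$T$, all weights of the first pair vanish and its word consists of~$2\ell$ alternating letters. So~$\Phi(T)\le\frac32-\ell$, and likewise~$\Phi'(T')\le\frac32-\ell$. In~$U_B$ both words are empty, so~$\Phi(U_B)+\Phi'(U_B)=4\ell$.

Follow~$\Phi$ from~$T$ to~$U_B$, and~$\Phi'$ from~$U_B$ to~$T'$. The total variation is at least~$6\ell-3$. During any given flip, each window belongs to at most one of the pairs being followed. By Proposition~\ref{prop:potential}, the number of flips is at least~$\sum(6\ell-3)$, where the sum runs over all couples. There are boundedly many couples and~$\sum2\ell=n-O(1)$. Hence there are at least~$3n-O(1)$ flips.
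\end{proof}

\section{Unlabelled holes}
\label{sec:gap}

In this section, $\Sigma$ is a disk with~$k\ge1$ holes, each with one marked point, and~$\Gamma$ permutes the holes freely. Everything below applies word for word to a disk with~$k$ unlabelled punctures.

\begin{theorem}
\label{thm:gap}
For every~$k$, we have~$\delta(\Sigma_n)\le\big(3-\frac{1}{256}\big)\,n+O(1)$.
\end{theorem}

In~\eqref{eq:ears}, each point of~$D$ saves two flips. We shall find a large set~$D$ for which the passage from~$T^D$ to~$T'^D$ costs only one flip per point.

Fix triangulations~$T$ and~$T'$. Put~$r=2304k$, and fix a partition~$\cP$, proper for both, whose blocks have at most~$n/r+1$ points. Join each hole to the privileged boundary by a path crossing no arc of~$\overline T$ that has both ends on this boundary. The block where the path ends is an \defn{anchor}. Do the same for~$T'$, so that there are at most~$2k$ anchors. For an interval~$I$ of blocks, let~$\mu(I)$ and~$\mu'(I)$ count the holes anchored in~$I$ for~$T$ and for~$T'$, and put~$\sigma=\mu-\mu'$.

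The sum of~$\sigma$ around the boundary is zero. We cut the boundary after a block where the partial sums of~$\sigma$ are minimal. The privileged blocks are now arranged from left to right, and~$\sigma\ge0$ on every initial interval. An arc of~$\overline T$ joining two distinct blocks that are not anchors has exactly~$\mu(I)$ holes \defn{under} it, where~$I$ is the interval between its ends. The same holds for~$\overline{T'}$ and~$\mu'$.

Let~$x$ be a point whose triangles in~$T$ and~$T'$ are both tiles. Let~$K$ be its block, and~$Z,Z'$ the blocks of the two apices. Assume that these three blocks are privileged and are not anchors. Let~$I$ be the interval between~$K$ and~$Z$, and~$I'$ the interval between~$K$ and~$Z'$. We call~$x$ \defn{good} if it has one of the following five \defn{types}:
\begin{enumerate}[(1)]
\setcounter{enumi}{-1}
\item $Z'<K<Z$;
\item $I'\subseteq I$ and~$\sigma(I)\ge0$;
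\item $I'\subseteq I$ and~$\sigma(I')\ge0$;
\item $I\subseteq I'$ and~$\sigma(I')\le0$;
\item $I\subseteq I'$ and~$\sigma(I)\le0$.
\end{enumerate}

\subsection{Exchanging fans}

\begin{proposition}
\label{prop:exchange}
Color the blocks red and blue. Let~$D$ be a set of good points of the same type, for each of which~$K$ is red while~$Z$ and~$Z'$ are blue. Then~$d(T^D,T'^D)\le|D|+O(1)$.
\end{proposition}

\begin{proof}
In~$T^D$ and~$T'^D$, each blue block is contracted to a point. Split~$D$ into a bounded number of \defn{runs} of consecutive kept points, whose tiles lie in one strip of~$T$ and in one strip of~$T'$. For each run~$R$, the triangles on the boundary edges ending at its points form a fan in~$T^D$ and a fan in~$T'^D$. Only a bounded number of triangles lie outside these fans.

Pick a point~$x_R$ inside one of these edges. Represent the two fans by chords~$e_R$ and~$e'_R$ from~$x_R$ to their apices, and identify each chord with the interval under it. The chord~$e_R$ must have~$\mu(e_R)$ holes under it, and~$e'_R$ must have~$\mu'(e'_R)$. A family of chords with prescribed numbers of holes is \defn{realizable} by disjoint arcs when the chords do not cross and each region receives a nonnegative number of holes. Since the holes are unlabelled, the realization is then unique up to~$\Gamma$. The chords~$e_R$ alone are realizable, and so are the chords~$e'_R$.

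We claim that the runs can be numbered~$R_1,\dots,R_s$ so that each family
\[
\mathcal F_i=\{e'_1,\dots,e'_i\}\cup\{e_i,\dots,e_s\}
\]
is realizable.

For type~(0), number the runs from left to right. The chords~$e'_j$ of~$\mathcal F_i$ lie to the left of~$x_{R_i}$ and the chords~$e_l$ lie to its right. So they do not cross, and only the outer region needs to be checked. If~$L$ is the initial interval ending at~$x_{R_i}$, the chords enclose at most~$\mu'(L)+k-\mu(L)\le k$ holes.

For types~(1) and~(2), number the runs so that~$e_j\subset e_l$ implies~$j\le l$. If~$e'_i$ and~$e_i$ have the same endpoints, draw~$e'_i$ under~$e_i$. For~$j\le i\le l$, the chord~$e'_j\subseteq e_j$ is either under~$e_l$ or beside it. So there is no crossing, and the region directly under~$e'_j$ is bounded only by chords of~$T'^D$. Consider now the region directly under some~$e_l$; the outer region is treated in the same way. Enclose each chord~$e'_j$ bounding it from below in an interval on which~$\mu'\le\mu$. In type~(2), take~$e'_j$ itself. In type~(1), take the largest of~$e_1,\dots,e_i$ containing~$e_j$. These intervals and the chords of~$T^D$ bounding the region from below lie in~$e_l$. By the choice of the numbering, any two of them are equal or have disjoint interiors. Hence at most~$\mu(e_l)$ holes lie under the lower boundary of the region, as required.

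Types~(3) and~(4) follow by exchanging~$T$ and~$T'$. This proves the claim.

Suppose now that~$R_1,\dots,R_{i-1}$ carry their fans from~$T'^D$ and the other runs their fans from~$T^D$. If~$e_i$ and~$e'_i$ are homotopic in the realization of~$\mathcal F_i$, there is nothing to do. Otherwise, slide the foot of~$e'_i$ away from~$e_i$ to the end of the run. It then bounds a triangle together with the last arc of the fan of~$R_i$, and this triangle overlaps no fan. By Lemma~\ref{lem:bounded}, a bounded number of flips creates it. Flipping~$|R_i|$ arcs of the fan, one after the other, now yields the fan of~$R_i$ in~$T'^D$. After the last run, one more application of Lemma~\ref{lem:bounded} reaches~$T'^D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Let~$c$ be the number of covered points of~$T$ plus that of~$T'$. For a strip with~$a$ tiles based on one side and~$b$ on the other, call~$|a-b|$ its \defn{imbalance}. Let~$u$ be the total imbalance of the strips of~$T$ and~$T'$.

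\begin{lemma}
\label{lem:count}
There are at least~$n/6-c-u-6kn/r-O(1)$ good points.
\end{lemma}

\begin{proof}
In each strip of~$T$, match~$\min(a,b)$ points whose tiles are based on one side with as many points on the other side. Do the same in~$T'$. A point is \defn{regular} if it is matched in both triangulations and none of its blocks~$K,Z,Z'$ is an anchor. If~$Z$ or~$Z'$ is an anchor, the corresponding partner lies in that anchor. So the number~$N$ of irregular points is at most~$c+u+6kn/r+O(1)$. The two matchings split the regular points into cycles and at most~$N$ paths, whose edges come alternately from~$T$ and~$T'$.

A regular point which is not good is either a \defn{valley}, meaning that~$Z<K<Z'$, or \defn{nested}. The latter means that~$I'\subsetneq I$ and~$\sigma$ is negative on both, or that~$I\subsetneq I'$ and~$\sigma$ is positive on both.

Two adjacent nested points are the two ends of a common interval. So they have the same sign, and this interval is the larger one for both or the smaller one for both. It cannot be the smaller one, since the two larger intervals would be crossing arcs of one collapsed triangulation. Therefore no three consecutive points are nested.

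Now walk along a path or cycle. At a point with~$I\subseteq I'$ or~$I'\subseteq I$, the walk turns back. Hence, between valleys and points of type~(0), it follows all $T$-edges in one direction and all $T'$-edges in the other. At a valley or a point of type~(0), the two directions are exchanged. A valley is entered rightwards along a $T$-edge or leftwards along a $T'$-edge, and the opposite holds for type~(0). So valleys and points of type~(0) alternate.

It follows that at most five consecutive points are not good. Moreover every cycle contains a good point. Indeed, otherwise it has no valley, so it has length two, and then~$I=I'$ and its points are good. Altogether there are at least~$(n-N-5N)/6$ good points.
\end{proof}

\begin{lemma}
\label{lem:imbalance}
We have~$d(T,T')\le3n-u/2+O(1)$.
\end{lemma}

\begin{proof}
Let~$\cQ$ be the common refinement of~$\cP[T]$ and~$\cP[T']$. In each $\cP$-strip of~$T$, call \defn{long} a side carrying the larger number of bases. Order the blocks of~$\cQ$ in three groups: first the non-singleton blocks lying in long sides, then the other non-singleton blocks, and finally the singletons. Order each group uniformly at random.

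A $\cQ$-tile is either a $\cP$-tile or a $\cP$-short triangle. A $\cP$-tile based on a long side is never late. A $\cP$-short triangle has all its vertices on one side, so it is late with probability at most~$1/2$. The expected number of late tiles is thus at most~$\sum\min(a,b)$ plus half the number of covered points of~$T$. This is at most half of~$n-\sum|a-b|$. Do the same for~$T'$, and apply~\eqref{eq:ears} with~$D=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose the most frequent of the five types, and let~$G$ be its number of points. Color the blocks of~$\cP$ red or blue independently and uniformly. Order the blue blocks before the red ones, and each color uniformly at random. Each tile is late with probability~$1/2$, so the expectation of~$t+t'$ is at most~$n-c/2$.

Let~$D$ be the set of points of the chosen type for which~$K$ is red and~$Z,Z'$ are blue. Their tiles are late in both triangulations, and the expectation of~$|D|$ is at least~$G/8$. By~\eqref{eq:ears}, Proposition~\ref{prop:exchange} and Lemma~\ref{lem:count},
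\[
d(T,T')\le3n-\frac c2-\frac G8+O(1)\le3n-\frac{n}{240}+\frac{u}{40}+\frac{3kn}{20r}+O(1).
\]
Add~$20/21$ times this inequality to~$1/21$ times that of Lemma~\ref{lem:imbalance}. The terms in~$u$ cancel, and
\[
d(T,T')\le3n-\frac{n}{252}+\frac{kn}{7r}+O(1)=\Big(3-\frac1{256}\Big)n+O(1). \qedhere
\]
\end{proof}

\section{Further examples related to cluster algebras}
\label{sec:further}

\subsection{Exchange graphs}

The exchange graph of the cluster algebra of~$\Sigma_n$ is the flip graph on tagged triangulations~\cite{FST}. Theorems~\ref{thm:diameter} and~\ref{thm:gap} also hold for its quotient by~$\Gamma$. Forgetting the tags sends flips to flips, which transfers the lower bound. Conversely, the exchange graph is a union of copies of the flip graph, one for each set of notched punctures. All copies contain the triangulations in which every puncture lies in a self-folded triangle. Our paths go through~$T^D$, where the punctures lie in a region with a bounded number of triangles. By Lemma~\ref{lem:bounded}, they can be rerouted through such a triangulation at bounded cost.

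\subsection{Affine type~$D$}

The twice-punctured disk explains why a single puncture is not a feature. Fix one puncture~$z$. As long as a corner at~$z$ faces an arc not incident to~$z$, flip this arc. After at most~$n+3$ flips, all arcs are incident to~$z$. Each boundary edge then lies in a triangle with third vertex~$z$. The two remaining triangles enclose the other puncture and touch the boundary at a single point. This point determines the triangulation up to~$\Gamma$, and one flip moves it to either neighbor. So the diameter is at most~$5n/2+6$. With the lower bound of~\cite[Corollary~1.3]{PP18}, the growth rate is~$5/2$.

\subsection{Remaining surfaces}

With one privileged boundary and labelled marked points, Theorem~\ref{thm:diameter} leaves out the disks with at most three punctures, the annuli with at most one puncture, and the one-holed surfaces of positive genus with at most one puncture. Outside types~$A$ and~$D$, their rates lie between~$5/2$ and~$3$ by~\cite{PP18} and~\eqref{eq:upper}. Handles are interchangeable just as unlabelled holes are, so one may ask whether one-holed surfaces also have a gap independent of the genus. The proof of Theorem~\ref{thm:gap} does not apply to them, because it uses that arcs separate the surface. We also do not know whether the rate for unlabelled holes ever exceeds~$5/2$.

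\end{document}
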